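\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem*{rems}{Remarks}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\cok}{\operatorname{\mathsf{cok}}}
\newcommand{\Cl}{\operatorname{\mathsf{Cl}}}
\newcommand{\dv}{\operatorname{\mathsf{div}}}
\title{Elementary Transformations and Rank One Maximal Cohen-Macaulay Modules over the Cone of an Elliptic Curve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Galinat's classification of the rank one Maximal Cohen-Macaulay modules over the completed cone of a smooth Weierstraß cubic. The proof works directly with matrices of power series. In size two, one division in a discrete valuation ring shows that the linear part of a presentation matrix determines the module. Size three reduces to size two by merging two columns. No gradability theorem, derived category, sheaf cohomology or successive approximation is used, and the ground field is arbitrary.
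\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Let $K$ be a field, let $f\in K[X,Y,Z]$ be a cubic form defining a smooth curve $E$ through $e=[0:1:0]$, and put $T=K[[X,Y,Z]]$ and $S=T/(f)$. By Eisenbud's theory of matrix factorisations \cite{Eis80}, a non-free Maximal Cohen-Macaulay (MCM) $S$-module of rank one is the cokernel of a $2\times2$ or $3\times3$ matrix of power series with determinant $f$. To classify these modules one has to answer two questions:
\begin{enumerate}
\item When do two such matrices of size two have isomorphic cokernels?
\item When do two such matrices of size three have isomorphic cokernels?
\end{enumerate}
Both can be answered by hand.
\begin{enumerate}
\item Up to elementary transformations, the linear terms of the matrix occupy a single column or a single row, and they cut out a point of $E$. The alternative ``column or row'' and this point form a complete invariant.
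\item The last row can be made equal to $(0,Z,-X)$. Merging the last two columns then gives a matrix of size two, and changes the divisor class of the cokernel by a fixed amount. So the first answer applies.
\end{enumerate}
This yields the following theorem, which for algebraically closed $K$ is due to Galinat \cite[Theorem 2.11]{Gal14}. A matrix factorisation is written as a pair $(\alpha,\beta)$ with $\alpha\beta=\beta\alpha=f\cdot\mathrm{id}$, and its module is $\cok\beta$.

\begin{theorem}
Suppose that $f=Y^2Z-X^3-aXZ^2-bZ^3$ defines a smooth curve $E$. For a rational point $p=[\lambda:\mu:1]$ of $E$ put $P=-X^2-\lambda XZ-(a+\lambda^2)Z^2$. As $p$ runs through $E(K)\setminus\{e\}$, the pairs $(1,f)$, $(A'_p,A_p)$, $(A'_e,A_e)$, $(B'_p,B_p)$, $(B'_e,B_e)$ and $(C'_p,C_p)$ are mutually non-isomorphic matrix factorisations of $f$. Their modules are indecomposable, and every rank one MCM $S$-module is isomorphic to exactly one of them. Here
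{\small
\begin{align*}
A_p&=\begin{pmatrix}X-\lambda Z&Z(Y+\mu Z)\\ \mu Z-Y&P\end{pmatrix},&
A'_p&=\begin{pmatrix}P&-Z(Y+\mu Z)\\ Y-\mu Z&X-\lambda Z\end{pmatrix},\\
A_e&=\begin{pmatrix}X&bZ^2-Y^2\\ -Z&X^2+aZ^2\end{pmatrix},&
A'_e&=\begin{pmatrix}-X^2-aZ^2&bZ^2-Y^2\\ -Z&-X\end{pmatrix},\\
B_p&=\begin{pmatrix}X-\lambda Z&-Y-\mu Z\\ -Z(Y-\mu Z)&-P\end{pmatrix},&
B'_p&=\begin{pmatrix}P&-Y-\mu Z\\ -Z(Y-\mu Z)&\lambda Z-X\end{pmatrix},\\
B_e&=\begin{pmatrix}-Z&X\\ X^2&bZ^2-Y^2+aXZ\end{pmatrix},&
B'_e&=\begin{pmatrix}bZ^2-Y^2+aXZ&-X\\ -X^2&-Z\end{pmatrix},
\end{align*}
\begin{align*}
C_p&=\begin{pmatrix}X-\lambda Z&0&-Y-\mu Z\\ \mu Z-Y&X+\lambda Z&(a+\lambda^2)Z\\ 0&Z&-X\end{pmatrix},\\
C'_p&=\begin{pmatrix}P&-Z(Y+\mu Z)&(X+\lambda Z)(Y+\mu Z)\\ -X(Y-\mu Z)&-X(X-\lambda Z)&Y^2-bZ^2-(a+\lambda^2)XZ\\ -Z(Y-\mu Z)&-Z(X-\lambda Z)&X^2-\lambda^2Z^2\end{pmatrix}.
\end{align*}}
\end{theorem}

The matrices are Galinat's, with one sign corrected: in the arXiv version of \cite{Gal14} the last entry of $C'_p$ reads $X^2+\lambda^2Z^2$. General Weierstraß equations, which are needed in characteristic two, are covered in Section \ref{sec-other}.

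Galinat's proof first invokes Kahn's theorem that MCM $S$-modules are gradable \cite{Kahn88}. It then computes the images of line bundles under Orlov's equivalence \cite{Orlov09}, with the help of a result of Ballard, Favero and Katzarkov \cite{BFK12}. The Fermat cubic had been treated earlier by Laza, Pfister and Popescu \cite{LPP02}. The graded half of the problem can also be handled by the classical correspondence between line bundles and determinantal representations \cite{Vin89,Bea00}. This is made explicit for linear matrices by Ishitsuka \cite{Ish16}, over any field, and by Buchweitz and Pavlov \cite{BP24}, for Hesse cubics. That route needs the cohomology of line bundles on $E$, and to reach $S$ it still needs a theorem comparing the cone with its completion. The proof below needs neither. It quotes only textbook commutative algebra, and gradability in rank one comes out as a consequence.

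Some of its ingredients have precedents. For homogeneous matrices, putting the linear entries into one column in size two and creating a zero entry in size three both appear in the work of Ene and Popescu \cite[Sections 2 and 3]{EP03}, which builds on \cite{LPP02}. Merging two columns is a matrix form of twisting a line bundle by $\mathcal{O}_E(-e)$, and Galinat constructs his matrices from twists of this kind by means of mapping cones. The contribution of this article is the column operation in Proposition \ref{prop-two}, which disposes of all higher order terms at once, together with the reduction in Proposition \ref{prop-three}, which makes this one operation suffice.

\section{Computing with Matrices of Power Series}

\subsection{Notations and Standard Facts}

In this section $f$ is any cubic form defining a smooth curve $E$ through $e$. Let $\m=(X,Y,Z)\subset T$. For a power series or a matrix $w$, we write $w_d$ for its homogeneous part of degree $d$. Smoothness enters in three ways.
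\begin{enumerate}
\item[(S1)] The form $f$ is irreducible. Comparing lowest terms shows that it is irreducible, hence prime, in $T$.
\item[(S2)] If $\ell,m$ are independent linear forms, then $f\notin(\ell,m)^2$. Otherwise their common zero would be a singular point of $E$.
\item[(S3)] The ring $S$ is a two-dimensional hypersurface with an isolated singularity, so it is normal by Serre's criterion.
\end{enumerate}

By (S3), the rank one MCM $S$-modules are the reflexive modules of rank one \cite[Proposition 1.4.1]{BH93}, that is, the modules isomorphic to divisorial fractional ideals. In particular they are indecomposable. Such an ideal $I$ has a divisor $\dv I=\sum_{\mathfrak q}v_{\mathfrak q}(I)\,\mathfrak q$, summed over the primes of height one. Two such ideals are isomorphic if and only if their divisors have the same class in the divisor class group $\Cl(S)$ \cite[Chapter VII, \S1]{Bou}. We write $[M]$ for the class of a module $M$. We need to know nothing about $\Cl(S)$ except that it is a group.

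A \emph{representation} is a square matrix with entries in $\m$ whose determinant is a unit times $f$. Two representations $\varphi,\psi$ are \emph{equivalent} if $\psi=U\varphi V$ for invertible matrices $U,V$ over $T$. In that case $\psi_1=U_0\varphi_1V_0$. The following is the rank one case of Eisenbud's correspondence \cite{Eis80}.

\begin{lem}\label{lem-dict}
Taking cokernels is a bijection from equivalence classes of representations to isomorphism classes of rank one MCM $S$-modules. Every representation has size at most three, and those of size one give $S$.
\end{lem}

\begin{proof}
By the Auslander-Buchsbaum formula, a non-zero finitely generated $S$-module $M$ is MCM if and only if its minimal resolution over $T$ has the form $0\to T^n\xrightarrow{\varphi}T^n\to M\to0$. The matrix $\varphi$ has entries in $\m$ and is unique up to equivalence. Since $fM=0$, we have $\varphi\psi=f\cdot\mathrm{id}$ for some $\psi$, so $\det\varphi$ is a unit times a power $f^r$. Diagonalising $\varphi$ over the discrete valuation ring $T_{(f)}$ shows that $r$ is the rank of $M$. Conversely, a representation is injective and its cokernel is killed by its determinant, hence by $f$. Finally, $\det\varphi\in\m^n$ and $f\notin\m^4$ give $n\le3$.
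\end{proof}

\subsection{Representations of Size Two}

A representation $\varphi$ of size two is of \emph{column type} if the columns of $\varphi_1$ are linearly dependent over $K$, and of \emph{row type} if its rows are.

\begin{lem}\label{lem-type}
A representation $\varphi$ of size two has exactly one of the two types. The entries of $\varphi_1$ have a unique common zero $p(\varphi)$ in $\mathbb{P}^2$, and it lies in $E(K)$. If $\varphi$ is of column type, it is equivalent to a matrix
\begin{equation}\label{eq-form}
\begin{pmatrix}u&g\\ v&h\end{pmatrix}\quad\text{with } g,h\in\m^2,\quad uh-vg=f,\quad u_1,v_1\text{ linearly independent}.
\end{equation}
\end{lem}

\begin{proof}
The quadratic part $\det\varphi_1$ of $\det\varphi$ vanishes. If an entry of $\varphi_1$ is zero, then so is a whole row or column. Otherwise unique factorisation shows that the upper left entry is proportional to one of its two neighbours, and then the columns or the rows are proportional. So $\varphi$ has at least one type, and after transposing we may assume it has column type.

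A constant column operation makes the second column of $\varphi_1$ zero, and rescaling that column of $\varphi$ makes the determinant $f$. In the notation of \eqref{eq-form}, the cubic terms give
\begin{equation}\label{eq-cubic}
f=u_1h_2-v_1g_2 .
\end{equation}
By (S1), $u_1$ and $v_1$ are independent. Hence $\varphi$ is not of row type, and $u_1,v_1$ cut out one rational point, which lies on $E$ by \eqref{eq-cubic}.
\end{proof}

\begin{prop}\label{prop-two}
Two representations of size two are equivalent if and only if they have the same type and the same point.
\end{prop}

\begin{proof}
Type and point are invariants because $(U\varphi V)_1=U_0\varphi_1V_0$. For the converse we may, after transposing if necessary, take
\[
\varphi=\begin{pmatrix}u&g\\ v&h\end{pmatrix},\qquad
\varphi'=\begin{pmatrix}u'&g'\\ v'&h'\end{pmatrix}
\]
of the form \eqref{eq-form}, with the same point $p$. By \eqref{eq-cubic} and (S2), $g_2$ and $h_2$ do not both vanish at $p$. Interchanging the rows of $\varphi$ and changing the sign of a column if necessary, we may assume $g_2(p)\neq0$.

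The ring $D=T/(u',v')$ is a discrete valuation ring, and any linear form $t$ with $t(p)\ne0$ is a uniformiser. A linear form vanishing at $p$ is a combination of $u'_1$ and $v'_1$, so it has order at least two in $D$. Therefore $u$ has order at least two in $D$. On the other hand $g$ has order exactly two, because $g_2$ is a non-zero multiple of $t^2$ modulo $(u'_1,v'_1)$. Thus
\[
u=cg\quad\text{in }D
\]
for some $c\in T$. In $D$ we also have $uh-vg=f=0$ and $g\ne0$, so $v=ch$ in $D$.

Subtract $c$ times the second column of $\varphi$ from the first. This changes neither $\varphi_1$ nor $\det\varphi$, and afterwards $u,v\in(u',v')$. So $(u,v)^t=U(u',v')^t$ for some matrix $U$, which is invertible because $u_1,v_1$ are independent. Replace $\varphi'$ by $U\varphi'$ and divide its second column by $\det U$. Now $\varphi$ and $\varphi'$ have the same first column and the same determinant, so
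\[
u(h-h')=v(g-g').
\]
As $u,v$ is a regular sequence, $(g-g',h-h')$ is a multiple of $(u,v)$. One more column operation turns $\varphi'$ into $\varphi$.
\end{proof}

\subsection{Representations of Size Three}

Let $\p=(X,Z)$. It contains $f$ because $e\in E$, and we use the same letter for its image in $S$, a prime of height one. A representation of size three is \emph{normalised} if its last row is $(0,Z,-X)$.

\begin{lem}\label{lem-norm}
Every representation $\varphi$ of size three is equivalent to a normalised one.
\end{lem}

\begin{proof}
Over $T/\p=K[[Y]]$ the determinant of $\varphi$ vanishes, so its rows satisfy a non-trivial linear relation. After dividing by a power of $Y$, one of the coefficients is a unit. Hence row operations over $T$ bring all entries of the last row into $\p$. Write this row as $(Z,-X)W$ with a $2\times3$ matrix $W$ over $T$. If $W_0$ had rank at most one, a linear form would divide the last row of $\varphi_1$. This is impossible by (S1), as $\det\varphi_1$ is a non-zero scalar multiple of $f$. So $W$ has an invertible $2\times2$ minor, and column operations turn it into $\left(\begin{smallmatrix}0&1&0\\0&0&1\end{smallmatrix}\right)$.
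\end{proof}

For a normalised $\varphi$ we define a $2\times2$ matrix $\varphi^\flat$ by
\[
\varphi=\begin{pmatrix}\xi&\eta&\zeta\\ 0&Z&-X\end{pmatrix},\qquad
\varphi^\flat=\begin{pmatrix}\xi&\;-X\eta-Z\zeta\end{pmatrix},
\]
where $\xi,\eta,\zeta$ are columns of length two. Expanding along the last row gives $\det\varphi=\det\varphi^\flat$. So $\varphi^\flat$ is a representation, and it has column type because its second column has entries in $\m^2$.

\begin{prop}\label{prop-three}
Let $\varphi,\psi$ be normalised representations. Then $p(\varphi^\flat)\neq e$. Moreover $\varphi$ and $\psi$ are equivalent if and only if $p(\varphi^\flat)=p(\psi^\flat)$.
\end{prop}

\begin{proof}
If $p(\varphi^\flat)=e$, then $\xi_1$ has entries in $(X,Z)$. Hence $\det\varphi_1=\det(\xi_1,\,-X\eta_1-Z\zeta_1)$ lies in $(X,Z)^2$, contradicting (S2).

Let $N\subset M=\cok\varphi$ be generated by the images of the first two basis vectors. The last row of $\varphi$ shows that $M/N\cong S/\p$. The relations between the two generators of $N$ are those combinations of the columns of $\varphi$ whose last entry is zero. They are generated by the first column and by $X$ times the second plus $Z$ times the third. So $N\cong\cok\varphi^\flat$.

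View $M$ as a fractional ideal. Then $N$ and $M$ agree at every prime of height one other than $\p$, and $M_\p/N_\p$ has length one. Therefore
\[
[\cok\varphi^\flat]=[\cok\varphi]+[\p]\quad\text{in }\Cl(S),
\]
and likewise for $\psi$. By Lemma \ref{lem-dict}, $\varphi$ and $\psi$ are thus equivalent if and only if $\varphi^\flat$ and $\psi^\flat$ are. Now apply Proposition \ref{prop-two}.
\end{proof}

\section{Rank One Modules over Weierstraß Cubics}

\subsection{The Classification}

Now let $f=Y^2Z-X^3-aXZ^2-bZ^3$, with $E$ smooth, and use the matrices of the Introduction.

\begin{thm}\label{thm-main}
Every rank one MCM $S$-module is isomorphic to the cokernel of exactly one of the matrices $(f)$, $A_e$, $B_e$, $A_p$, $B_p$, $C_p$, where $p\in E(K)\setminus\{e\}$. These cokernels are indecomposable MCM modules of rank one, and the corresponding matrix factorisations are those listed in the Introduction.
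\end{thm}

\begin{proof}
The rational points other than $e$ are the $p=[\lambda:\mu:1]$ with $\mu^2=\lambda^3+a\lambda+b$. For such a point,
\[
f=(X-\lambda Z)P+Z(Y^2-\mu^2Z^2).
\]
This gives the determinants of $A_p$ and $B_p$ in the table below, whose other entries can be read off from the matrices.
\[
\begin{array}{c|cccc}
&A_p&A_e&B_p&B_e\\ \hline
\text{determinant}&f&-f&-f&f\\
\text{type}&\text{column}&\text{column}&\text{row}&\text{row}\\
\text{point}&[\lambda:\mu:1]&e&[\lambda:-\mu:1]&e
\end{array}
\]
Each combination of a type and a point of $E(K)$ occurs exactly once. By Lemma \ref{lem-type} and Proposition \ref{prop-two}, each representation of size two is equivalent to exactly one of these matrices.

The matrix $C_p$ has last row $(0,Z,-X)$, and $C_p^\flat=A_p$. So $\det C_p=f$ and $p(C_p^\flat)=p$. By Lemma \ref{lem-norm} and Proposition \ref{prop-three}, each representation of size three is equivalent to exactly one $C_p$.

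Lemma \ref{lem-dict} now gives the classification of the modules, which are indecomposable because they are torsion-free of rank one. In a matrix factorisation $(\alpha,\beta)$ we have $\alpha=f\beta^{-1}$. For $\det\beta=\pm f$ this is $\pm\operatorname{adj}\beta$, which gives the primed matrices. The factorisations are mutually non-isomorphic because their cokernels are.
\end{proof}

\subsection{Other Equations}\label{sec-other}

Section 1 did not use the shape of $f$, so for another equation one only has to exhibit matrices with the right invariants. Let
\[
f=Y^2Z+a_1XYZ+a_3YZ^2-X^3-a_2X^2Z-a_4XZ^2-a_6Z^3
\]
define a smooth curve, over a field of any characteristic. For a rational point $p=[\lambda:\mu:1]$ of $E$ put
\[
C_p=\begin{pmatrix}X-\lambda Z&0&-Y-a_1X-(\mu+a_3)Z\\ \mu Z-Y&X+(\lambda+a_2)Z&(\lambda^2+a_2\lambda+a_4-a_1\mu)Z\\ 0&Z&-X\end{pmatrix},\qquad A_p=C_p^\flat,
\]
and put
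\[
A_e=\begin{pmatrix}X&a_6Z^2-Y^2-a_1XY-a_3YZ\\ -Z&X^2+a_2XZ+a_4Z^2\end{pmatrix}.
\]
Then $\det C_p=\det A_p=f$ and $\det A_e=-f$, and $A_p$, $A_e$ have column type with points $p$, $e$. The proof of Theorem \ref{thm-main} applies unchanged. Every rank one MCM $S$-module is isomorphic to the cokernel of exactly one of $(f)$, $A_e$, $A_e^t$, $A_p$, $A_p^t$, $C_p$.

\begin{rems}
\begin{enumerate}
\item The classification has the same shape for every smooth cubic through $e$. If the linear forms $\ell,m$ cut out $p\in E(K)$, write $f=\ell r-mq$ with quadrics $q,r$. Then $\left(\begin{smallmatrix}\ell&q\\ m&r\end{smallmatrix}\right)$ and its transpose realise both types at $p$. If $p\neq e$, choose $\ell(e)=0$ and $m(e)\neq0$, so that $q(e)=0$. Subtracting a scalar multiple of $Y(\ell,m)$ from $(q,r)$ makes $r(e)=0$ too. The matrix is then $\varphi^\flat$ for a normalised matrix $\varphi$ of linear forms. In particular every rank one MCM $S$-module is gradable.

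\item Smoothness is the hypothesis of \cite[Theorem 2.11]{Gal14}. The introduction of that paper uses the condition $4a^3+27b^2\ne0$ instead, which is equivalent unless the characteristic is two. In characteristic two the short equation is always singular, and the condition does not suffice. For $a=0$, $b=1$ the matrix
\[
\begin{pmatrix}X+Z^3&Z(Y+Z+Z^4)\\ Y+Z+Z^4&X^2+XZ^3+Z^6\end{pmatrix}
\]
has determinant $f$, and its entries generate an ideal of colength six. The entries of each listed matrix of size two generate an ideal of colength two or infinity, so this matrix is equivalent to none of them.
\end{enumerate}
\end{rems}

\begin{thebibliography}{99}

\bibitem{BFK12} M. Ballard, D. Favero, L. Katzarkov, \emph{Orlov spectra: bounds and gaps}, Invent. Math. 189 (2012), 359--430.

\bibitem{Bea00} A. Beauville, \emph{Determinantal hypersurfaces}, Michigan Math. J. 48 (2000), 39--64.

\bibitem{Bou} N. Bourbaki, \emph{Commutative Algebra, Chapters 1--7}, Springer, 1989.

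\bibitem{BH93} W. Bruns, J. Herzog, \emph{Cohen-Macaulay Rings}, Cambridge University Press, 1993.

\bibitem{BP24} R.-O. Buchweitz, A. Pavlov, \emph{Moore matrices and Ulrich bundles on an elliptic curve}, Enseign. Math. (2) 70 (2024), 1--24.

\bibitem{Eis80} D. Eisenbud, \emph{Homological algebra on a complete intersection, with an application to group representations}, Trans. Amer. Math. Soc. 260 (1980), 35--64.

\bibitem{EP03} V. Ene, D. Popescu, \emph{Rank one Maximal Cohen-Macaulay modules over singularities of type $Y_1^3+Y_2^3+Y_3^3+Y_4^3$}, arXiv:math/0303151.

\bibitem{Gal14} L. Galinat, \emph{Orlov's equivalence and Maximal Cohen-Macaulay modules over the cone of an elliptic curve}, arXiv:1302.1383.

\bibitem{Ish16} Y. Ishitsuka, \emph{Linear determinantal representations of smooth plane cubics over finite fields}, arXiv:1604.00115.

\bibitem{Kahn88} C. Kahn, \emph{Reflexive Moduln auf einfach-elliptischen Flächensingularitäten}, Bonner Math. Schriften 188, 1988.

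\bibitem{LPP02} R. Laza, G. Pfister, D. Popescu, \emph{Maximal Cohen-Macaulay modules over the cone of an elliptic curve}, J. Algebra 253 (2002), 209--236.

\bibitem{Orlov09} D. Orlov, \emph{Derived categories of coherent sheaves and triangulated categories of singularities}, in: Algebra, Arithmetic, and Geometry II, Progr. Math. 270, Birkhäuser, 2009, 503--531.

\bibitem{Vin89} V. Vinnikov, \emph{Complete description of determinantal representations of smooth irreducible curves}, Linear Algebra Appl. 125 (1989), 103--140.

\end{thebibliography}
\end{document}
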